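\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{exmp}[Lem]{Example}
\newtheorem{prob}[Lem]{Problem}
\theoremstyle{remark}
\newtheorem{Cla}{Claim}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oHp}{\overline{\mathcal{H}'}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\operatorname{dom}}
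\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\coinf}{C^{0,\infty}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Rational characters and morphisms of pseudogroups]{Rational characters and the regularity of morphisms of Riemannian pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a theorem stated by \'Alvarez L\'opez and Masa, morphisms between complete Riemannian pseudogroups are complete, extend to the closures, and are $C^\infty$ along the orbit closures. We show that all three conclusions can fail, and we determine exactly the source pseudogroups for which they always hold. The obstruction is a rational character of the structural Lie algebra. We also determine exactly when smoothness holds without completeness of the target; in that case the target only needs to preserve a linear connection. Compactly generated sources have no obstruction. Completeness and closure are also proved for morphisms of compactly generated equicontinuous pseudogroups.
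\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Morphisms of pseudogroups were defined by \'Alvarez L\'opez and Masa \cite{AM} to describe the transverse part of continuous foliated maps. Their main theorem \cite[Theorem~1]{AM} concerns a morphism $\Phi:\HH\to\HH'$ between complete Riemannian pseudogroups. It asserts that $\Phi$ is {\em complete}, has a {\em closure}, and is of {\em class $\coinf$}; the last condition means that its derivatives of all orders along the orbit closures exist and are continuous on the ambient manifold. The case of dense orbits had been treated in \cite{AM2}.

That statement needs a further hypothesis. Let $\Q$ act on $\R^2$ by translations of the first coordinate, and let the rotations act on $\C$. Take bump functions $\beta_n$ of height $1/n$ whose supports are disjoint intervals converging to $0$. Then
\begin{equation}\label{e:basic}
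\phi(s,t)=\sum_n\beta_n(t)\,e^{2\pi i\,n!\,s}
\end{equation}
generates a morphism with none of the three properties. This is checked in Example~\ref{ex:basic}, where the gap in \cite{AM} is also located. We know of no earlier correction.

Our purpose is to find the exact range of the theorem, and then to remove its hypotheses on the target. Let $\HH$ be a complete Riemannian pseudogroup on $T$. Around any $x\in T$, the elements of its closure that are near the identity are the maps $\exp\xi$, for small $\xi$ in the {\em structural Lie algebra} $\frg$, which consists of Killing fields \cite{Salem}. A {\em rational character} of $\HH$ at $x$ is a nonzero Lie algebra homomorphism $\chi:\frg\to\R$ such that:
\begin{itemize}
\item $\chi(\xi)=0$ if $\xi$ vanishes at $x$; and
\item $\chi(\xi)\in\Q$ if $\xi$ is small enough and $\exp\xi\in\HH$.
\end{itemize}

\begin{MainThm}\label{mt:complete}
The following conditions on a complete Riemannian pseudogroup $\HH$ are equivalent:
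\begin{itemize}
\item[(i)] $\HH$ has no rational character at any point whose orbit closure is not open.
\item[(ii)] Every morphism of $\HH$ to a complete Riemannian pseudogroup is complete.
\item[(iii)] Every such morphism has a closure.
\item[(iv)] Every such morphism is of class $\coinf$.
\end{itemize}
\end{MainThm}

Call a pseudogroup {\em affine} if it preserves a $C^\infty$ linear connection. This includes all Riemannian, pseudo-Riemannian and parallelizable pseudogroups. No completeness is required, so an affine pseudogroup need not have a closure or a structural Lie algebra.

\begin{MainThm}\label{mt:affine}
The following conditions on a complete Riemannian pseudogroup $\HH$ are equivalent:
\begin{itemize}
\item[(i)] $\HH$ has no rational character at any point.
\item[(ii)] Every morphism of $\HH$ to an affine pseudogroup is of class $\coinf$.
\item[(iii)] Every morphism of $\HH$ to a Riemannian pseudogroup, complete or not, is of class $\coinf$.
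\end{itemize}
\end{MainThm}

In the presence of rational characters, the following part of \cite[Theorem~1]{AM} remains true.

\begin{MainThm}\label{mt:generic}
A morphism $\Phi$ between complete Riemannian pseudogroups is complete if and only if it has a closure, and in that case it is of class $\coinf$. All three properties always hold for the restrictions of $\Phi$ to each orbit closure, and to some dense saturated open set.
\end{MainThm}

Problem~31.5 of \cite{AM} asks whether completeness and closure hold for morphisms of equicontinuous pseudogroups. By~\eqref{e:basic}, they do not in general. The answer is affirmative under the conditions used by \'Alvarez L\'opez and Candel \cite{AC} to construct the closure of such a pseudogroup.

\begin{MainThm}\label{mt:equi}
Let $\HH$ be a compactly generated equicontinuous pseudogroup on a locally compact Polish space. Every morphism $\Phi$ of $\HH$ to an arbitrary pseudogroup $\HH'$ is complete. If $\HH'$ satisfies the same hypotheses as $\HH$, and both are strongly quasi-analytic, then $\Phi$ has a closure.
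\end{MainThm}

The closest earlier result known to us deals with pseudogroups of left translations of local groups; see \cite[Proposition~2.2]{AB}.

\begin{MainCor}\label{mc:compact}
Let $\HH$ be a Riemannian pseudogroup. Suppose that it is compactly generated, or complete and closed, or complete with $\frg=[\frg,\frg]$ at every point. Then $\HH$ is complete and satisfies all conditions of Theorems~\ref{mt:complete} and~\ref{mt:affine}.
\end{MainCor}

In particular, this applies to the holonomy pseudogroup of any Riemannian foliation on a closed manifold. We do not reexamine the approximation theorems that are derived in \cite{AM} from its main theorem. The spectral sequence invariance obtained there has an independent proof by Masa \cite{Masa}.

Section~\ref{s:prelim} contains the preliminaries. Smoothness is obtained in Section~\ref{s:average} by averaging, with no use of Lie groups in the target. Theorem~\ref{mt:generic} is proved in Section~\ref{s:uniform}. Rational characters arise in Section~\ref{s:dense} as the obstruction to generating a Lie group locally by finitely many elements of a dense subgroup. Theorems~\ref{mt:complete} and~\ref{mt:affine} are proved in Sections~\ref{s:suff} and~\ref{s:nec}, and Theorem~\ref{mt:equi} and Corollary~\ref{mc:compact} in Section~\ref{s:equi}. We close with examples and open problems.

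\section{Morphisms and Riemannian pseudogroups}\label{s:prelim}

\subsection{Morphisms}
We use the definitions of \cite[Sections~2, 7, 8 and~16]{AM}. Let $\HH$ and $\HH'$ be pseudogroups on $T$ and $T'$. Consider families of continuous maps of open subsets of $T$ to $T'$, whose domains together meet every orbit, and which satisfy:
\begin{itemize}
\item[(M)] for $\phi,\psi$ in the family, $h\in\HH$ and $y\in\dom\phi\cap h^{-1}(\dom\psi)$, there is some $h'\in\HH'$ with $\psi h=h'\phi$ near $y$.
\end{itemize}
A {\em morphism} $\Phi:\HH\to\HH'$ is a maximal family of this kind. Every family of this kind lies in a unique morphism, which it {\em generates}. It is enough to check (M) for generators of $\HH$.

The pseudogroup $\HH$ is {\em complete} if all $x,y\in T$ have neighborhoods $U,V$ such that every germ of $\HH$ with source in $U$ and target in $V$ extends to some $\tilde h\in\HH$ defined on $U$. The morphism $\Phi$ is {\em complete} if, given $\phi,\psi\in\Phi$, $x\in\dom\phi$ and $y\in\dom\psi$, one can choose $U$, $V$ and the extensions so that, for each of them, $\psi\tilde h=h'\phi$ on the whole of $U$ for some $h'\in\HH'$. When $\HH$ and $\HH'$ have closures, $\Phi$ {\em has a closure} if it satisfies (M) with respect to $\oH$ and $\oHp$.

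\subsection{Complete Riemannian pseudogroups}
Let $\HH$ be a complete pseudogroup of local isometries of a Riemannian manifold $T$. We use the following results of Haefliger \cite[Section~3]{Haefliger} and Salem \cite{Salem}. There is a complete Riemannian pseudogroup $\oH$ whose set of $1$-jets is the closure of that of $\HH$. Its orbits are the closures of the $\HH$-orbits, and its orbit space is Hausdorff. A neighborhood of any point carries a finite dimensional Lie algebra $\frg$ of Killing fields such that, on relatively compact connected open subsets, the elements of $\oH$ near the identity are the maps $\exp\xi$ with $\xi\in\frg$ small. The orbit closures are closed submanifolds, with tangent spaces $\frg(y)=\{\xi(y)\mid\xi\in\frg\}$. Their components are the leaves of a singular foliation $\FF$. Write $\fk_y=\{\xi\in\frg\mid\xi(y)=0\}$.

A continuous map $\phi$ of an open subset of $T$ to a manifold is of {\em class $\coinf$} if it is smooth on the leaves, and $X_1\cdots X_k(u\circ\phi)$ is continuous for all smooth functions $u$ and all smooth vector fields $X_i$ tangent to $\FF$. A morphism is of class $\coinf$ if its maps are. In our counterexamples to smoothness, this condition already fails for first derivatives.

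\subsection{Local notation}\label{ss:local}
Fix $x\in T$, with orbit closure $F$. Take $R>0$ so small that $B(x,10R)$ is relatively compact and strongly convex, carries $\frg$, and serves as both $U$ and $V$ in the completeness of $\HH$ and $\oH$. We decrease $R$ when convenient. For $r\le R$, let
\[
L(r)=\{g\in\oH\mid\dom g=B(x,5R),\ d(x,gx)<r\}\;,\quad L=L(R)\;,\quad\Lambda=L\cap\HH\;,
\]
with the topology of uniform convergence, which agrees with convergence of $1$-jets at $x$. Products and inverses are defined by extending germs; thus $L(r)^{-1}=L(r)$ and $L(r)L(s)\subset L(r+s)$. The set $\Lambda$ is dense in $L$, and $L(r)$ is relatively compact in $L$ for $r<R$. The stabilizer $K$ of $x$ in $L$ is a compact Lie group with Lie algebra $\fk_x$; its identity component is denoted by $K^0$. We identify a neighborhood of the identity $e$ in $L$ with one in the simply connected Lie group $G$ whose algebra of right invariant fields is $\frg$.

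Choose a complement $\fm$ of $\fk_x$ in $\frg$, and let $V=\frg(x)^\perp$. The map
\begin{equation}\label{e:chart}
(p,v)\mapsto\exp(p)(\exp_xv)\;,\quad(p,v)\in\fm\times V\;,
\end{equation}
gives coordinates around $x$. For small $p$, the elements
\begin{equation}\label{e:frame}
\tfrac{d}{dt}\big|_{t=0}\exp(p+t\eta)\exp(-p)\quad(\eta\in\fm)\;,\qquad\Ad(\exp p)\,\zeta\quad(\zeta\in\fk_x)
\end{equation}
span $\frg$, and their values at $(p,v)$ are $(\eta,0)$ and $(0,\zeta v)$, where $\fk_x$ acts linearly on $V$. This description is valid for any finite dimensional Lie algebra of Killing fields.

The next lemma is a form of the usual developability of Lie pseudogroups.

\begin{Lem}\label{l:Gamma}
There is a dense subgroup $\Gamma\subset G$ that coincides with $\Lambda$ near $e$.
\end{Lem}

\begin{proof}
Give $G$ a right invariant metric, and let $\tau>0$ be small. On each ball of radius at most $\tau$, the condition $ab^{-1}\in\Lambda$ is an equivalence relation with dense classes. An inclusion of such balls therefore induces a bijection of their sets of classes. These sets form a local system on $G$, which is trivial because $G$ is simply connected. So there is a map $c$ of $G$ to a set such that, for $a,b$ in one of these balls, $c(a)=c(b)$ if and only if $ab^{-1}\in\Lambda$. Let $\Gamma$ be generated by the elements of $\Lambda$ in the $\tau$-ball around $e$. It is dense and $c$ is constant on it, which gives the result.
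\end{proof}

\section{Smoothness by averaging}\label{s:average}

The vector fields tangent to $\FF$ need not lie in the $C^\infty$-module generated by $\frg$; the action of $\mathrm{SU}(2)$ on $\C^2$ is an example. Nevertheless, it is enough to differentiate along Killing fields.

\begin{Lem}\label{l:fields}
Let $\fa$ be a finite dimensional Lie algebra of Killing fields. Let $f$ be a function, smooth on the orbits of $\fa$, such that $\xi_1\cdots\xi_kf$ is continuous for all $k\ge0$ and $\xi_i\in\fa$. Then $X_1\cdots X_kf$ is continuous for all smooth vector fields $X_i$ tangent to the orbits.
\end{Lem}

\begin{proof}
We work near a point, by induction on the dimension of its isotropy algebra $\fk$. By the Leibniz rule, the conclusion holds for fields in the module generated by $\fa$. So, by~\eqref{e:frame}, we can replace $\fa$ by $\fm\oplus\fk$, acting on the Euclidean space $\fm\times V$ by translations of $\fm$ and linearly on $V$. Write $V=V_0\oplus V_1$ orthogonally, where $V_0$ is the subspace annihilated by $\fk$. If $V_1=0$, all tangent fields belong to the module.

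Otherwise, let $S$ be the unit sphere of $V_1$, and consider the proper equivariant surjection
\[
\beta:\fm\times V_0\times\R\times S\to\fm\times V\;,\quad\beta(p,v,t,w)=(p,v+tw)\;.
\]
On its domain, $\fm\oplus\fk$ acts by Killing fields of the product metric, with isotropy algebras of dimension less than $\dim\fk$, and $f\circ\beta$ satisfies the hypothesis. A tangent field has the form $X=(X^0,X^1)$, where $X^0$ has values in $\fm$ and $X^1(p,v+tw)\in t\,\fk w$. Thus $t^{-1}X^1(p,v+tw)$ extends smoothly to $t=0$, with values in $\fk w$. Hence $\tilde X=(X^0,0,0,t^{-1}X^1)$ is a smooth lift of $X$ tangent to the orbits. By induction, $(X_1\cdots X_kf)\circ\beta=\tilde X_1\cdots\tilde X_k(f\circ\beta)$ is continuous, and $\beta$ is a quotient map.
\end{proof}

Let $T'$ be a manifold with a linear connection, and $\phi$ a continuous map of $B(x,10R)$ to $T'$. Fix a chart around $x'=\phi(x)$, and let $\log_p$ be the local inverse of $\exp_p$. Take a closed coordinate ball $D$ centered at $x'$, so small that $\log_pq$ is smooth and $\|I+\partial_p\log_pq\|\le1/2$ on $D\times D$. Then $|p+\log_pq-q|\le|p-q|/2$ for $p,q\in D$.

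Let $\nu$ be a probability measure supported in a coordinate ball of radius $s$, and assume that the concentric closed ball of radius $3s$ lies in $D$. The map $p\mapsto p+\int\log_pq\,d\nu(q)$ is $\frac12$-Lipschitz on $D$ and sends the latter ball into itself. So the equation $\int\log_pq\,d\nu(q)=0$ has exactly one solution $p\in D$, and it lies in that ball. This is the {\em center of mass} of $\nu$ (cf.\ \cite{Karcher}).

Fix $\rho<R/3$ with $\phi(\overline{B(x,3\rho)})\subset\operatorname{int}D$. A pair $(g_1,g_2)$ in $L(\rho)$ is called an {\em $(r,\epsilon)$-step} if the open coordinate $\epsilon$-ball $Y$ around $\phi(g_1x)$ lies in $D$, and there is a connection preserving map $h':Y\to D$ such that
\begin{equation}\label{e:step}
\phi g_2=h'\phi g_1\ \text{on $B(x,r)$}\;,\qquad h'_*\log_pq=\log_{h'(p)}h'(q)\ \text{for $p,q\in Y$}\;.
\end{equation}
Any connection preserving map satisfies the second equality near each point of its domain.

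\begin{Prop}\label{p:average}
Let $\fn\subset\frg$ be a subalgebra with $\fn(y)=\frg(y)$ for all $y$ near $x$. For some $r,\epsilon>0$, let $C$ be the set of elements that can be joined to $e$ by finitely many successive $(r,\epsilon)$-steps starting at $e$. If $\exp\xi\in\overline C$ for all small $\xi\in\fn$, then $\phi$ is of class $\coinf$ near $x$.
\end{Prop}

\begin{proof}
The argument is a nonlinear form of G\aa rding's construction of smooth vectors. Decrease $r$ so that $r<\rho$ and $|\phi(gy)-\phi(gx)|<\epsilon/4$ for all $g\in L(\rho)$ and $y\in B=B(x,r)$. Let $\nu$ be a smooth compactly supported signed density on $B$. For $g\in G$ near $e$ and $p\in\operatorname{int}D$,
\begin{equation}\label{e:conv}
\int\log_p\phi(gy)\,d\nu(y)=\int\log_p\phi(z)\,d(g_*\nu)(z)
\end{equation}
is a smooth function of $(g,p)$, since the derivatives in $g$ fall on the density.

Fix one such density $\mu$ which is a probability measure, and let $b(g)$ be the center of mass of $(\phi g)_*\mu$. By~\eqref{e:conv} and the implicit function theorem, $b$ is smooth near $e$. Set
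\[
v_y(g)=\log_{b(g)}\phi(gy)\;,\qquad v_\nu(g)=\int v_y(g)\,d\nu(y)\;.
\]
Each $v_\nu$ is smooth near $e$ by~\eqref{e:conv}.

For a step $(g_1,g_2)$, we have $b(g_1)\in Y$. Then~\eqref{e:step} and the uniqueness of the center of mass give $h'(b(g_1))=b(g_2)$, and so $h'_*v_y(g_1)=v_y(g_2)$ for all $y\in B$. Hence, for each $g\in C$, there is a linear map $A_g$ with $A_gv_y(e)=v_y(g)$ for all $y$. It also satisfies $A_gv_\nu(e)=v_\nu(g)$ for all $\nu$.

The vectors $v_\nu(e)$ form a linear subspace of the tangent space at $b(e)$. Being closed, it contains every $v_y(e)$. Choose a basis $v_{\nu_1}(e),\dots,v_{\nu_k}(e)$ of it, and write $v_y(e)=\sum_ic_i(y)\,v_{\nu_i}(e)$, with continuous functions $c_i$. Applying $A_g$, we get
\[
\phi(gy)=\exp_{b(g)}\Big(\sum_ic_i(y)\,v_{\nu_i}(g)\Big)
\]
for $g\in C$ near $e$ and $y$ near $x$. By continuity, this holds for $g=\exp\xi$ with $\xi\in\fn$ small. The right hand side is smooth in $g$, with derivatives jointly continuous in $(g,y)$. Now apply Lemma~\ref{l:fields} with $\fa=\fn$.
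\end{proof}

\section{Morphisms between complete Riemannian pseudogroups}\label{s:uniform}

In this section, $\Phi:\HH\to\HH'$ is a morphism between complete Riemannian pseudogroups. Given $\phi\in\Phi$ and $x\in\dom\phi$, we use primes for the objects of Section~\ref{ss:local} at $x'=\phi(x)$, and choose $R$ so that $\phi$ maps $B(x,10R)$ into $B(x',R'/10)$.

Say that $g'\in L'$ is a {\em partner} of $g\in L$ on a nonempty set $A\subset B(x,R)$ if $\phi g=g'\phi$ on $A$. Partners lie in $L'(R'/5)$, which is relatively compact. Therefore
\begin{equation}\label{e:closed}
\text{the elements with a partner on $A$ form a closed subset of $L$.}
\end{equation}
By (M) and the completeness of $\HH'$, each $g\in\Lambda$ has a partner near each point of $B(x,R)$. The neighborhood may depend on $g$.

\begin{Def}
The map $\phi$ is {\em uniform} at $x$ if there is some $r>0$ such that all elements of some neighborhood of $e$ in $L$ have partners on $B(x,r)$.
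\end{Def}

The following observation comes from \cite[Lemmas~17.1 and~17.2]{AM}.

\begin{Lem}\label{l:rigid}
Let $x\in A\subset B(x,R)$. Every small enough $r>0$ has the following property. If two local isometries, defined on a ball centered at $x'$ that contains $\phi(B(x,r))$, agree on $\phi(A\cap O)$ for some neighborhood $O$ of $x$, then they agree on $\phi(A\cap B(x,r))$.
\end{Lem}

\begin{proof}
The span of $\log_{x'}\phi(A\cap B(x,r))$ is independent of $r$ when $r$ is small. The two maps agree at $x'$, their differentials agree on this span, and they commute with the exponential maps.
\end{proof}

\begin{Prop}\label{p:uniform}
The following conditions are equivalent, and imply that $\Phi$ is of class $\coinf$:
\begin{itemize}
\item[(a)] $\Phi$ is complete.
\item[(b)] $\Phi$ has a closure.
\item[(c)] Every $\phi\in\Phi$ is uniform at every point of its domain.
\end{itemize}
\end{Prop}

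\begin{proof}
Assume (a), and apply it with $\psi=\phi$ and $y=x$. There is some $r$ such that each $g\in\Lambda$ near $e$ satisfies $\phi g=h'\phi$ on $B(x,r)$ for some $h'\in\HH'$. As $\phi(B(x,r))$ is connected, the element of $L'$ with the germ of $h'$ at $x'$ is a partner of $g$ on $B(x,r)$. Then (c) follows from~\eqref{e:closed}.

Assume (b). The closed sets of elements with a partner on $B(x,1/j)$ cover $L$. By Baire's theorem, one of them has an interior point $g_0$. For $g$ near $e$, let $g_0'$ and $g_1'$ be partners of $g_0$ and $g_0g$ on the corresponding ball $B(x,1/j)$. Then $(g_0')^{-1}g_1'$ is a partner of $g$ on $B(x,1/2j)$, and (c) follows.

Now assume (c). The deduction of (a) and (b) follows the lines of \cite[Section~16]{AM}. Let $h\in\oH$ send $x\in\dom\phi$ into $\dom\psi$. Approximating $h$ by some $h_1\in\HH$, we can write $h=h_1g$ near $x$, with $g$ so close to $e$ that it has a partner $g'$ near $x$. By (M), $\psi h_1=h'\phi$ near $gx$ for some $h'\in\HH'$. Hence $\psi h=h'g'\phi$ near $x$, which is (b).

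Suppose that (a) fails for $\phi,\psi,x,y$. For each large $n$, some germ violates the condition with $U=B(x,1/n)$ and $V=B(y,1/n)$. These germs extend to maps $h_n\in\HH$ on a fixed ball around $x$, and $h_n(x)\to y$. Passing to a subsequence, $h_n\to h\in\oH$. So $h_n=hg_n$ on a smaller fixed ball, with $g_n\to e$ in $L$. By (b), $\psi h=h'\phi$ near $x$ for some $h'\in\oHp$. By (c), for large $n$, we get $\psi h_n=h'g_n'\phi$ on a fixed ball, where $g'_n\in L'$ and $g_n'(x')\to x'$. On the other hand, (M) gives $h_n''\in\HH'$ with $\psi h_n=h_n''\phi$ near $x$. Since $h_n''(x')\to\psi(y)$ and $\HH'$ is complete, we can assume that $h_n''$ and $h'g_n'$ are defined on a fixed ball around $x'$. By Lemma~\ref{l:rigid}, $\psi h_n=h_n''\phi$ on a fixed ball around $x$, a contradiction.

Finally, by (c), there are $r$ and $\epsilon$ such that $(e,g)$ is an $(r,\epsilon)$-step for all $g$ near $e$. So Proposition~\ref{p:average} applies with $\fn=\frg$.
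\end{proof}

\begin{Prop}\label{p:generic}
There is a dense saturated open set $T_0\subset T$ at whose points all maps of $\Phi$ are uniform. It contains every open orbit closure.
\end{Prop}

\begin{proof}
For $y\in\dom\phi$, let $\sigma(y)$ be the least dimension of a totally geodesic submanifold of $T'$ that contains the image by $\phi$ of some neighborhood of $y$. By (M), this defines an $\HH$-invariant function on $T$, independent of $\phi\in\Phi$. It is upper semicontinuous with nonnegative integer values. So the set $T_0$ where it is locally constant is open, dense and saturated. An open orbit closure meets $T_0$, and hence lies in $T_0$, because all of its orbits are dense in it.

Let $x\in T_0\cap\dom\phi$. Choose a ball $B=B(x,r)$ and a connected totally geodesic submanifold $P\subset B(x',R')$ such that $\phi(B)\subset P$ and $\sigma=\dim P$ on $B$. Let $g_1',g_2'$ be partners of some $g\in\Lambda$ near $y\in B$. Near $\phi(y)$, the intersection of $P$ with the fixed set of $(g_1')^{-1}g_2'$ is a totally geodesic submanifold, being an intersection of two of them. Its dimension is at least $\sigma(y)=\dim P$. Thus $g_1'$ and $g_2'$ agree on an open subset of $P$. Since their restrictions to $P$ are affine, they agree on $P$.

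So the restriction to $P$ of a partner of $g$ near $y$ is a well defined, locally constant function of $y\in B$. It is therefore constant, and $g$ has a partner on $B$. Now use~\eqref{e:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:generic}]
Only the assertion on an orbit closure $F$ is not contained in Propositions~\ref{p:uniform} and~\ref{p:generic}. The restriction $\HH|_F$ is complete and Riemannian for the induced metric, and its unique orbit closure is open. So those propositions apply to $\Phi|_F$ with $T_0=F$.
\end{proof}

\section{Dense subgroups of Lie groups}\label{s:dense}

For subsets $X$ and $W$ of a Lie group, let $C(X,W)$ be the set of end points of the {\em chains} $e=g_0,g_1,\dots,g_l$ that lie in $W$ and have all {\em increments} $g_{i+1}g_i^{-1}$ in $X$. In this section, ``bounded'' means relatively compact, and $G^{(j)}$ denotes the derived series. Recall that normal analytic subgroups of a simply connected Lie group are closed and simply connected, with simply connected quotients.

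\begin{Prop}\label{p:dense}
Let $\Gamma$ be a dense subgroup of a simply connected Lie group $G$. There are a closed connected normal subgroup $N$, with Lie algebra $\fn$, and a surjective Lie group homomorphism $\chi:G\to\R^m$, with $m\ge0$ and $\chi(\Gamma)\subset\Q^m$, such that:
\begin{itemize}
\item[(i)] for every open neighborhood $W$ of $e$, there is a finite set $S\subset\Gamma$ such that $\overline{C(S,W)}$ contains a neighborhood of $e$ in $N$; and
\item[(ii)] every subalgebra $\fk\subset\frg$ with $\chi_*(\fk)=\R^m$ satisfies $\fk+\fn=\frg$.
\end{itemize}
\end{Prop}

This is a local relative of the results of Toyama and Kuranishi on Lie groups approximated by discrete subgroups (see \cite{Kuranishi}). That rational characters prevent topological finite generation is noted in \cite[Section~2]{BG}. The additional difficulty here is that the chains have to stay in $W$.

\begin{proof}
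Call a subset of $G$ {\em reachable} if it lies in $\overline{C(S,W)}$ for some finite $S\subset\Gamma$ and some bounded $W$. Finite subsets of $\Gamma$ are reachable, and so are finite unions of reachable sets. Replacing a chain $(g_i)$ by $(g_{l-i}g_l^{-1})$ shows that inverses of reachable sets are reachable. Moreover
\begin{equation}\label{e:reach}
\text{$\overline{C(X,W)}$ is reachable if $X$ is reachable and $W$ is bounded.}
\end{equation}
Indeed, let $X\subset\overline{C(S,W_1)}$, and let $W_2\supset W$ be open and bounded. A chain in $W$ with increments in $X$ is a limit of chains in $W_2$ with increments in $C(S,W_1)$. These can be refined to chains in $W_1W_2$ with increments in $S$. In particular, products of reachable sets are reachable.

Let $\fn$ be the set of $\xi\in\frg$ such that $\exp([-1,1]\,\xi)$ is reachable. It is stable by scalar multiplication. It is stable by sums, by~\eqref{e:reach} and the formula
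\[
\exp t(\xi+\eta)=\lim_j\big(\exp(t\xi/j)\exp(t\eta/j)\big)^j\;,
\]
whose partial products are uniformly bounded for $|t|\le1$. It is invariant by $\Ad(\Gamma)$, and hence by $\Ad(G)$. So $\fn$ is an ideal. Let $N$ be the corresponding subgroup and $Q=G/N$. All compact subsets of $N$ are reachable.

To prove (i), take a compact neighborhood $Y$ of $e$ in $N$; say $Y\subset\overline{C(S_0,W_0)}$. By density, there is a finite set $A\subset\Gamma$ containing $e$ with $W_0\subset A^{-1}W$. A chain $(g_i)$ in $W_0$ that ends in $W$ can be replaced by a chain $(a_ig_i)$ in $W$, with $a_i\in A$ and $a_0=a_l=e$. Thus $Y\cap W\subset\overline{C(AS_0A^{-1},W)}$.

\begin{Cla}\label{cl:finite}
Every reachable set $X$ has finite image in $Q$.
\end{Cla}

Otherwise, there is a convergent sequence $x_j\in X$ in distinct cosets. For large $j$, write $x_jx_{j+1}^{-1}=\exp(\xi_j)\,n_j$, where $n_j\to e$ in $N$, and $0\ne\xi_j\to0$ in a fixed complement of $\fn$. The set of all $\exp\xi_j$ is reachable. By~\eqref{e:reach}, so is the closure of the set of all $\exp(l\xi_j)$ with $l\in\Z$ and $|l\xi_j|\le1$. Then any limit point of $\xi_j/|\xi_j|$ lies in $\fn$, a contradiction.

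\begin{Cla}\label{cl:lift}
Let $H=N$, or $H=NG^{(j)}$ for some $j$, and let $p:G\to G/H$ be the projection. Then $C(p(S),Z)$ is finite for every finite $S\subset\Gamma$ and every compact $Z\subset G/H$.
\end{Cla}

The subgroup $H_0=N$, respectively $H_0=N\Gamma^{(j)}$, is dense in $H$, and its finite subsets are reachable. Take a bounded open neighborhood $W$ of $e$ with $Z\subset p(W)$. The compact set $S\overline W\cap p^{-1}(Z)$ lies in $A^{-1}W$ for some finite $A\subset H_0$. So every chain in $Z$ with increments in $p(S)$ lifts, step by step, to a chain in $W$ with increments in $AS$. Now apply~\eqref{e:reach} and Claim~\ref{cl:finite}.

\begin{Cla}
$Q$ is solvable.
\end{Cla}

Otherwise, some $Q^{(j)}$ is nontrivial, connected and perfect, and the image of $\Gamma^{(j)}$ is dense in it. By \cite[Theorem~1.2]{BG}, a dense subgroup of a connected perfect Lie group contains a dense free subgroup. So the image of $\Gamma$ contains elements $a_0,b_0$, as close to $e$ as we wish, that freely generate a free group. We iterate commutators in the manner of Zassenhaus and Ghys \cite{Ghys}. Set
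\[
a_{k+1}=[a_k,b_k]\;,\qquad b_{k+1}=[a_k^{-1},b_k]\;.
\]
By induction, $a_k$ and $b_k$ do not commute, and hence are free generators of the group they generate. Let $\epsilon_k$ be the larger of their distances to $e$, for a right invariant metric. If $\epsilon_0$ is small, then $\epsilon_{k+1}\le c\,\epsilon_k^2\le\epsilon_k/2$. Suppose that $a_k^{\pm1}$ and $b_k^{\pm1}$ are end points of chains with increments $a_0^{\pm1},b_0^{\pm1}$ that stay within distance $s$ of $e$. By concatenation, the same holds for $k+1$ with $s+3\epsilon_k$. Thus all $a_k$ are end points of such chains in one compact set. Since $e\ne a_k\to e$, this contradicts Claim~\ref{cl:lift}.

\begin{Cla}\label{cl:rational}
Let $\Delta_j$ be the image of $\Gamma^{(j)}$ in the vector group $E_j=Q^{(j)}/Q^{(j+1)}$, for $j=0,1$. In a basis of $E_j$ contained in $\Delta_j$, all elements of $\Delta_j$ have rational coordinates.
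\end{Cla}

Such a basis exists by density. Let $s_1,\dots,s_k\in\Delta_j$ and $w=\sum l_is_i$ with $l_i\in\Z$. Following the points $\sum\lfloor tl_i\rfloor s_i$, $0\le t\le1$, and changing one coefficient at a time, we reach $w$ by a chain with increments $\pm s_i$ that stays within distance $2\sum|s_i|$ of the segment $[0,w]$. By Claim~\ref{cl:lift} for $H=NG^{(j+1)}$, bounded subsets of $\sum\Z s_i$ are finite. So finitely generated subgroups of $\Delta_j$ are discrete, and the claim follows.

Let $\chi$ be the projection $G\to E_0$, written in such a basis. Let $\fq$ be the Lie algebra of $Q$.

\begin{Cla}
$\fq/\fq^{(2)}$ is nilpotent.
\end{Cla}

The abelian group $E_0$ acts on $E_1$ by conjugation, and $\Delta_0$ preserves $\Delta_1$. So $\Delta_0$ acts by rational matrices, which generate a finite dimensional $\Q$-algebra. Therefore each weight $\lambda:E_0\to\C^\times$ maps $\Delta_0$ into a number field. The multiplicative group of a number field, modulo its finite torsion subgroup, is free abelian. But every homomorphism $\Delta_0\to\Z$ is zero: by Claim~\ref{cl:rational}, it extends to a linear form on $E_0$, which is integer valued on a dense set. Hence $\lambda(\Delta_0)$ is finite, and $\lambda=1$ by continuity and connectedness. The claim follows from Engel's theorem.

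Finally, let $\fa\subset\fq$ be the image of a subalgebra $\fk$ as in (ii), so that $\fa+\fq^{(1)}=\fq$. A nilpotent Lie algebra has no proper subalgebra that maps onto its abelianization. Applied to $\fq/\fq^{(2)}$, this gives $\fa+\fq^{(2)}=\fq$, and so $(\fa\cap\fq^{(1)})+\fq^{(2)}=\fq^{(1)}$. Applied to $\fq^{(1)}$, which is nilpotent because $\fq$ is solvable, it gives $\fq^{(1)}\subset\fa$. Thus $\fa=\fq$.
\end{proof}

\section{Proof of Theorems~\ref{mt:complete} and~\ref{mt:affine}: sufficiency}\label{s:suff}

By Propositions~\ref{p:uniform} and~\ref{p:generic}, the next result shows that (i) implies the other conditions in both theorems. For Theorem~\ref{mt:complete}, note that an open orbit closure is a union of components of $T$, so the points whose orbit closure is not open form an open set.

\begin{Prop}
Let $\HH$ be a complete Riemannian pseudogroup without rational characters at the points of a neighborhood of $x$. Let $\Phi:\HH\to\HH'$ be a morphism, and let $\phi\in\Phi$ be defined at $x$.
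\begin{itemize}
\item[(i)] If $\HH'$ is affine, then $\phi$ is of class $\coinf$ near $x$.
\item[(ii)] If $\HH'$ is complete and Riemannian, then $\phi$ is uniform at $x$.
\end{itemize}
\end{Prop}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{l:Gamma}, and $N$ and $\chi$ from Proposition~\ref{p:dense}.

\begin{Cla}\label{cl:trans}
For all $y$ near $x$, we have $\fk_y+\fn=\frg$, and hence $\fn(y)=\frg(y)$.
\end{Cla}

As $\fn$ is an ideal, we can assume by~\eqref{e:chart} that $y=\exp_xv$ with $v\in V$. By~\eqref{e:frame}, $\fk_y$ is then the Lie algebra of the stabilizer of $v$ in $K$. This group is compact, so $\fk_y$ is spanned by elements $\xi$ with $\exp\xi=e$ in $K$. For such a $\xi$ and a large integer $l$, approximate the elements $\exp(i\xi/l)\in K$ by elements $\lambda_i=a_i\exp(i\xi/l)\in\Lambda$, with $a_i$ near $e$ and $a_0=a_l=e$. Then
\[
\lambda_{i+1}\lambda_i^{-1}=a_{i+1}\exp(\xi/l)\,a_i^{-1}\in\Gamma\;.
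\]
Applying $\chi$ and adding over $i$, we get $\chi_*(\xi)\in\Q^m$. So $\chi_*(\fk_y)$ is spanned by rational vectors. If it were a proper subspace, a nonzero rational linear form vanishing on it, composed with $\chi_*$, would be a rational character at $y$. Thus $\chi_*(\fk_y)=\R^m$, and Proposition~\ref{p:dense}-(ii) gives the claim.

Let $\rho$ be as in Section~\ref{s:average}. Apply Proposition~\ref{p:dense}-(i) with a small $W\subset L(\rho)$. Only increments in $WW^{-1}$ can occur in the chains, so we can assume that $S\subset\Lambda\cap L(2\rho)$. Let $W_N\subset\overline{C(S,W)}$ be an open neighborhood of $e$ in $N$.

For $s\in S$ and $z\in\overline{B(x,\rho)}$, condition (M) gives $h'\in\HH'$ with $\phi s=h'\phi$ near $z$. Near $\phi(z)$, this $h'$ has values in $D$ and satisfies the second equality of~\eqref{e:step}. Since $S$ is finite and $\overline{B(x,\rho)}$ is compact, there are $r,\epsilon>0$ such that $(g,sg)$ is an $(r,\epsilon)$-step whenever $s\in S$ and $g,sg\in W$. Now (i) follows from Claim~\ref{cl:trans} and Proposition~\ref{p:average}.

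Let us prove (ii). By the same compactness argument, there is some $r>0$ such that each $s\in S$ has a partner on $B(z,r)$ for every $z\in B(x,\rho)$. Multiplying partners along chains and using~\eqref{e:closed}, we see that every element of $W_N$ has a partner on $B(x,r)$. It remains to pass from $N$ to $G$.

Let $\fk$ be a principal isotropy algebra of the representation of $K^0$ on $V$. By the principal orbit theorem, every isotropy algebra contains a conjugate of $\fk$. So the subspace $V^{\fk}$ annihilated by $\fk$ meets every $K^0$-orbit. Let $\Sigma$ be the image by $\exp_x$ of the $R$-ball of $V^{\fk}$. Choose $r_1<r/2$ satisfying Lemma~\ref{l:rigid} for both $A=\Sigma$ and $A=B(x,R)$, and let $B_1=B(x,r_1)$.

Take $g\in\Lambda\cap L(r/2)$ near $e$, and a partner $g'$ of $g$ near $x$. Consider the closed subset
\[
Z=\{y\in B_1\mid\phi(gy)=g'\phi(y)\}
\]
of $B_1$. By Claim~\ref{cl:trans}, $g=nk$ with $n\in W_N$ and $k\in\exp\fk$. As $k$ fixes $\Sigma$ pointwise, a partner $n'$ of $n$ on $B(x,r)$ satisfies $\phi g=n'\phi$ on $\Sigma\cap B_1$. So $g'\phi=n'\phi$ on $\Sigma$ near $x$, and hence on $\Sigma\cap B_1$. Thus $\Sigma\cap B_1\subset Z$.

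Next, let $a\in W_N$ be so close to $e$ that $b=gag^{-1}\in W_N$ and $\phi g=g'\phi$ near $ax$. Let $a'$ and $b'$ be partners of $a$ and $b$ on $B(x,r)$. Near $x$,
\[
g'a'\phi=g'\phi a=\phi ga=\phi bg=b'\phi g=b'g'\phi\;.
\]
By the choice of $r_1$, we get $g'a'\phi=b'g'\phi$ on $B_1$. Hence, for $y\in Z$,
\[
\phi(gay)=\phi(bgy)=b'g'\phi(y)=g'a'\phi(y)=g'\phi(ay)\;.
\]
Since $\fn(y)=\frg(y)$, this shows that $Z$ is open in each leaf of $\FF|_{B_1}$. Being closed, it is a union of these leaves. The leaves that meet $\Sigma\cap B_1$ contain $\exp_xv$ for all $v\in V$ with $|v|<r_1$, because $V^{\fk}$ meets all $K^0$-orbits. By~\eqref{e:chart}, they cover a neighborhood of $x$, which does not depend on $g$. Now (ii) follows from~\eqref{e:closed}.
\end{proof}

\section{Proof of Theorems~\ref{mt:complete} and~\ref{mt:affine}: necessity}\label{s:nec}

Suppose that $\HH$ has a rational character $\chi$ at $x$. Let $A$ be the finite group $K/K^0$.

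\begin{Lem}\label{l:functions}
On a small ball $U=B(x,r)$, there are smooth functions $f_a$, $a\in A$, such that:
\begin{itemize}
\item[(i)] $f_1(x)=0$, and $\xi f_1=\chi(\xi)$ for all $\xi\in\frg$; and
\item[(ii)] for each germ $h$ of $\HH$ with source and target in $U$, there are $b\in A$ and $q_a\in\Q$ such that $f_a\circ h=f_{ab}+q_a$ for all $a\in A$.
\end{itemize}
\end{Lem}

\begin{proof}
In the coordinates~\eqref{e:chart}, set $f(p,v)=\chi(p)$. Since $\chi$ vanishes on $[\frg,\frg]$ and $\fk_x$, its values on the elements~\eqref{e:frame} are $\chi(\eta)$ and $0$. So $\xi f=\chi(\xi)$ for all $\xi\in\frg$, and $f\circ\exp\xi=f+\chi(\xi)$ for small $\xi$.

If $R$ is small, every $g\in L$ is uniquely $\exp(p)\,k$ with $p\in\fm$ small and $k\in K$. This identifies $L(s)$ with $(F\cap B(x,s))\times K$, whose first factor is connected. Let $\pi(g)=kK^0\in A$. The fibers of $\pi$ in $L(s)$ are its components, and each of them meets $K$. By continuity, $\pi$ is multiplicative on $L(R/2)$.

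Let $h\in\Lambda\cap L(R/2)$ with $\pi(h)=1$. Approximating a path from $e$ to $h$, we find a chain from $e$ to $h$ in $\Lambda\cap L(R/2)$ with increments $\exp\xi_i\in\Lambda$, where the $\xi_i$ are as small as we wish. Then $f\circ h-f=\sum\chi(\xi_i)\in\Q$ on $B(x,R/4)$.

Take $r=R/100$. Choose $h_a\in\Lambda\cap L(r)$ with $\pi(h_a)=a$ and $h_1=e$, and set $f_a=f\circ h_a$. A germ as in (ii) extends to some $h\in\Lambda\cap L(2r)$. With $b=\pi(h)$, the previous paragraph applies to $h_ahh_{ab}^{-1}$ and gives (ii).
\end{proof}

\subsection{The case where the orbit closure is not open}
The function $\delta=d(\cdot,F)$ on $U$ is preserved by the germs of Lemma~\ref{l:functions}-(ii), because they extend to elements of $L(2r)$. As $F$ is not open, $\delta$ takes all small positive values along a normal geodesic issuing from $x$. Let $I_n\subset(0,r/4)$ be disjoint compact intervals converging to $0$, and let $\beta_n\ge0$ be continuous, supported in $I_n$, with maximum $1/n$. Define a continuous map $\phi=(\phi_a):U\to\C^A$ by
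\[
\phi_a=\sum_n\beta_n(\delta)\,e^{2\pi i\,n!\,f_a}\;.
\]
Let $\HH'$ be the complete Riemannian pseudogroup generated by the unitary group of $\C^A$. For $h$ as in Lemma~\ref{l:functions}-(ii),
\[
\phi_a\circ h=\sum_ne^{2\pi i\,n!\,q_a}\,\beta_n(\delta)\,e^{2\pi i\,n!\,f_{ab}}\;.
\]
Near a point outside $F$, at most one $n$ contributes to this sum. Near a point of $F$, only large $n$ contribute, and for them $n!\,q_a\in\Z$. In both cases, $\phi h=h'\phi$ near the point for a unitary map $h'$.

The set $Z=\oH(\overline{B(x,r/2)})$ is closed, since the orbit space of $\oH$ is Hausdorff, and every $\HH$-orbit in $Z$ meets $U$. If $y\in U$ and $\delta(y)<r/2$, then $d(y,gx)<r/2$ for some $g\in L$, and so $y\in Z$. Thus $\phi=0$ on $U\sm Z$. It follows that $\phi$ and the zero map on $T\sm Z$ generate a morphism $\Phi:\HH\to\HH'$.

Take $\xi\in\frg$ with $\chi(\xi)=1$. Then $|\xi\phi_1|=2\pi\,n!\,\beta_n(\delta)$ where $\delta\in I_n$, which is unbounded near $x$. So $\Phi$ is not of class $\coinf$. By Proposition~\ref{p:uniform}, it is not complete and has no closure. This finishes the proof of Theorem~\ref{mt:complete}.

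\subsection{The case where the orbit closure is open}
Now the target cannot be complete, by Theorem~\ref{mt:generic}. We construct it by successive approximation with circle actions, in the spirit of Anosov and Katok \cite{AK}.

\begin{Prop}\label{p:wild}
There are a $C^\infty$ Riemannian metric $\mathbf g$ on $\R^3$ and a continuous curve $\gamma:\R\to\R^3$, not differentiable at $0$, with the following property. For every $q\in\Q$, some $\mathbf g$-isometry $h_q$ of a neighborhood of $\gamma(\R)$ satisfies $h_q(\gamma(t))=\gamma(t+q)$ for all $t$.
\end{Prop}

\begin{proof}
Let $S^1=\R/\Z$. We construct metrics $\mathbf g_n$ on $\R^3$, open sets $V_n$ on which $\mathbf g_n$ is flat, free $\mathbf g_n$-isometric actions $h^n$ of $S^1$ on $V_n$, and orbits $\gamma_n(t)=h^n_t(\gamma_n(0))$. For $n=1$, take the Euclidean metric, a solid torus of revolution, its rotations and its core.

Suppose that the $n$th objects are given. A small $\mathbf g_n$-ball $O$ around $\gamma_n(0)$ is isometric to a Euclidean ball. In $O$, take a plane disk $\Delta$ centered at $\gamma_n(0)$ and transverse to $\gamma_n$. If $\Delta$ is small, $(t,z)\mapsto h^n_t(z)$ embeds $S^1\times\Delta$ as a relatively compact open subset of $V_n$. Use coordinates $(t,r,\theta)$ there, where $(r,\theta)$ are polar coordinates on $\Delta$, with $\theta\in S^1$. For a positive integer $N$, consider the multivalued map
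\[
J(t,r,\theta)=(t-\theta/N,r,\theta)\qquad(r>0)\;.
\]
Its branches differ by the isometries $h^n_{j/N}$. So $J^*\mathbf g_n$ is a well defined flat metric, invariant by $h^n$. As $N\to\infty$, it converges to $\mathbf g_n$ with all derivatives on compact subsets of $\{r>0\}$. Fix $r_0>0$ less than the radius of $\Delta$, and a smooth function $\lambda(r)\in[0,1]$ with compact support in the punctured disk, equal to $1$ near $r_0$. Set
\[
\mathbf g_{n+1}=\mathbf g_n+\lambda(r)\,(J^*\mathbf g_n-\mathbf g_n)\;,\qquad\gamma_{n+1}(t)=(t,r_0,Nt)\;.
\]
The difference $\mathbf g_{n+1}-\mathbf g_n$ is $h^n$-invariant and has compact support in $V_n$.

A neighborhood of $\gamma_{n+1}$ is parametrized injectively by $(u,r,s)\mapsto(u+s,r,Ns)$, where $|u|<1/2N$, $r$ is near $r_0$, and $s\in S^1$. On it, $J$ has the single valued branch $(u,r,s)\mapsto(u,r,Ns)$. This is an $N$-fold covering of a neighborhood of the round circle $c=\{t=0,\ r=r_0\}\subset O$, and a local isometry from $\mathbf g_{n+1}$ to $\mathbf g_n$. Its deck group is generated by $s\mapsto s+1/N$, which is $h^n_{1/N}$.

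Let $V_{n+1}$ be the preimage of a thin solid torus of revolution around $c$. The rotations by angle $2\pi Nt$ about the axis of $c$ lift to an isometric flow $h^{n+1}_t$ on $V_{n+1}$, having $\gamma_{n+1}$ as an orbit. At time $1/N$, it is the above deck transformation. So it is a free action of $S^1$, and
\begin{equation}\label{e:deck}
h^{n+1}_q=h^n_q\quad\text{on $V_{n+1}$, for $q\in\tfrac1N\Z$}\;.
\end{equation}

We now specify $\Delta$ and $N=N_n$. Write $t_n=1/2N_n$. First take $\Delta$ so small that, for every $N$,
\[
\sup|\gamma_{n+1}-\gamma_n|<2^{-n}\min\{1,t_1,\dots,t_{n-1}\}
\]
in the Euclidean norm. Then take for $N_n$ a multiple of $n!$, so large that
\[
\|\mathbf g_{n+1}-\mathbf g_n\|_{C^n}<10^{-n}\;,\qquad|\gamma_{n+1}(t_n)-\gamma_{n+1}(0)|>(n+2)\,t_n\;.
\]
The last condition can be met because $\gamma_{n+1}(1/2N)$ tends to the point of $c$ opposite to $\gamma_{n+1}(0)$ as $N\to\infty$.

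Then $\mathbf g_n$ converges to a smooth metric $\mathbf g$, and $\gamma_n$ converges uniformly to a curve $\gamma$ with $|\gamma(t_n)-\gamma(0)|>n\,t_n$. This curve lies in $\overline{V_{n+1}}\subset V_n$ for all $n$. Given $q\in\Q$, take $n$ with $n!\,q\in\Z$. By~\eqref{e:deck}, $h^n_q=h^k_q$ on $V_k$ for all $k\ge n$. So $h^n_q$ preserves $\mathbf g_n$ and every $\mathbf g_{k+1}-\mathbf g_k$ with $k\ge n$, and it shifts the parameter of each such $\gamma_k$ by $q$. Thus we can take $h_q=h^n_q$.
\end{proof}

Suppose that $F$ is open, and let $\HH'$ be the pseudogroup of all local isometries of the product $(\R^3,\mathbf g)^A$. By Lemma~\ref{l:functions} and Proposition~\ref{p:wild}, the map $\phi=(\gamma\circ f_a)_{a\in A}$ on $U$ and a constant map on $T\sm F$ generate a morphism $\HH\to\HH'$. If $\chi(\xi)=1$, then $\phi_1(\exp(t\xi)x)=\gamma(t)$, so this morphism is not of class $\coinf$.

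The two cases show that (iii) implies (i) in Theorem~\ref{mt:affine}. Since (ii) clearly implies (iii), its proof is complete.

\section{Equicontinuous pseudogroups}\label{s:equi}

We recall some facts from \cite{AC}; see also \cite[Section~2.1]{AB}. Let $\HH$ act on a locally compact Polish space $T$, with a metric $d$. It is {\em compactly generated} if, for some relatively compact open set $U_0$ meeting all orbits, $\HH|_{U_0}$ is generated by finitely many maps $s$, each having an extension $\bar s\in\HH$ with $\overline{\dom s}\subset\dom\bar s$. This then holds for every such $U_0$.

{\em Equicontinuity} refers to a generating set $\cS\subset\HH$ closed under composition, inversion and restriction. We only use the following consequence of its definition. For every compact $Z\subset T$, there is some $\epsilon_0>0$ such that, for each $\epsilon>0$, some $\delta>0$ satisfies
\begin{equation}\label{e:equi}
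d(y,z)<\delta\;,\quad d(hy,hz)<\epsilon_0\quad\Longrightarrow\quad d(hy,hz)<\epsilon
\end{equation}
whenever $h\in\cS$ and $y,z,hy,hz\in Z$. {\em Strong quasi-analyticity} means that $\cS$ can be chosen so that two of its elements with a common germ agree on the intersection of their domains. When $\HH$ has all three properties, locally uniform limits of maps of $\cS$ are homeomorphisms between open sets around each point, and they generate the closure $\oH$ \cite[Theorem~12.1]{AC}.

The following is a variant of \cite[Proposition~8.9]{AC}.

\begin{Lem}\label{l:words}
Take finitely many maps $t_\alpha\in\cS$ and compact sets $Z_\alpha\subset\dom t_\alpha$. For each $\epsilon>0$, there is some $\delta>0$ with the following property. If $z_{i-1}\in Z_{\alpha_i}$ and $z_i=t_{\alpha_i}(z_{i-1})$ for $1\le i\le l$, then $t_{\alpha_l}\cdots t_{\alpha_1}$ is defined on $B(z_0,\delta)$ and maps it into $B(z_l,\epsilon)$.
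\end{Lem}

\begin{proof}
Decrease $\epsilon$ so that the closed $\epsilon$-neighborhood of each $Z_\alpha$ is a compact subset of $\dom t_\alpha$. Let $Z$ be the union of these sets and their images, and take the corresponding $\epsilon_0$. Decrease $\epsilon$ again so that $t_\alpha(B(z,\epsilon))\subset B(t_\alpha z,\epsilon_0)$ for $z\in Z_\alpha$. With $\delta\le\epsilon$ as in~\eqref{e:equi}, the result follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:equi}]
Let $\phi,\psi\in\Phi$, $x\in\dom\phi$ and $y\in\dom\psi$. Take $U_0$ containing $x$ and $y$, and a finite symmetric set of generators $s$ as above, including the identity. Choose finitely many maps $\phi_j\in\Phi$ and compact sets $Y_j\subset\dom\phi_j$ covering $U_0$, where $\phi_0=\phi$, $\phi_1=\psi$, and $Y_0$ and $Y_1$ are neighborhoods of $x$ and $y$.

For each triple $(s,j,k)$, apply (M) at the points of the compact set $\overline{\dom s}\cap Y_j\cap\bar s^{-1}(Y_k)$. We cover it by finitely many compact sets $Z_\alpha$, each lying in the domain of a restriction $t_\alpha\in\cS$ of $\bar s$ such that
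\begin{equation}\label{e:gen}
\phi_kt_\alpha=t'_\alpha\phi_j\quad\text{on $\dom t_\alpha$}
\end{equation}
for some $t'_\alpha\in\HH'$. Take $\epsilon$ such that each $\dom t_\alpha$ contains the $\epsilon$-neighborhood of $Z_\alpha$, and let $\delta\le\epsilon$ be given by Lemma~\ref{l:words}.

A germ of $\HH$ with source $z\in U_0\cap Y_0$ and target in $U_0\cap Y_1$ is a product of germs of generators. Assign to each intermediate point a set $Y_j$ that contains it. Then the germ is that of a composite $\tilde h=t_{\alpha_l}\cdots t_{\alpha_1}$ as in Lemma~\ref{l:words}, with matching indices in~\eqref{e:gen}. Hence
\begin{equation}\label{e:word}
\psi\tilde h=h'\phi\quad\text{on $B(z,\delta)$}\;,\qquad h'=t'_{\alpha_l}\cdots t'_{\alpha_1}\;.
\end{equation}
So $\Phi$ is complete: take $U\subset U_0\cap Y_0$ of diameter less than $\delta$, and $V\subset U_0\cap Y_1$.

Under the additional hypotheses, choose the maps $t'_\alpha$ in $\cS'$. Let $h$ be a uniform limit near $x$ of maps $h_n\in\cS$, with $h(x)=y$. For large $n$, the germ of $h_n$ at $x$ gives $\tilde h_n$ and $h'_n$ as in~\eqref{e:word}. By strong quasi-analyticity, $h_n=\tilde h_n$ on a fixed neighborhood of $x$. Apply Lemma~\ref{l:words} to the maps $t'_\alpha$ and the corresponding compact sets $\phi_j(Z_\alpha)$. It shows that the maps $h'_n\in\cS'$ are defined on a fixed ball around $\phi(x)$, with values in a small compact neighborhood of $\psi(y)$. By~\eqref{e:equi} and the Arzel\`a--Ascoli theorem, a subsequence converges near $\phi(x)$ to some $h'\in\oHp$. Passing to the limit, $\psi h=h'\phi$ near $x$. Thus (M) holds for generators of $\oH$.
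\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc:compact}]
If $\HH$ is closed or $\frg$ is perfect, the definition excludes rational characters. Suppose that $\HH$ is compactly generated. It is equicontinuous, taking as $\cS$ its maps that preserve $\min\{d,1\}$. By Theorem~\ref{mt:equi}, its identity morphism is complete, so $\HH$ is complete. The same applies to the product of $\HH$ with the trivial pseudogroup of a circle. This product has no open orbit closure, and all morphisms defined on it are complete. By Theorem~\ref{mt:complete}, it has no rational characters. Hence neither has $\HH$.
\end{proof}

\section{Examples}

\begin{exmp}\label{ex:basic}
We check~\eqref{e:basic} directly. Let $I_n$ be the support of $\beta_n$. Over a neighborhood of $I_n$, the translation by $a\in\R$ multiplies $\phi$ by $e^{2\pi i\,n!\,a}$. If $a\in\Q$, this factor is $1$ for large $n$. So (M) also holds at the points with $t=0$, and $\phi$ generates a morphism.

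It is not of class $\coinf$, since $\partial_s\phi$ is unbounded near the origin. It is not complete: a ball around the origin has connected image and contains points over $I_n$ and $I_{n+1}$ for all large $n$, where the factors of $a=1/(n+1)!$ are different. Finally, a closure would require that, for every real $a$, the class $c$ of $n!\,a$ in $\R/\Z$ be independent of $n$ for large $n$. Then $nc=0$ for all large $n$, so $c=0$ and $a\in\Q$.

The step of \cite{AM} that fails is Corollary~17.18. It asserts that, along an orbit closure, $\phi g=g'\phi$ implies $\phi g^r=(g')^r\phi$ for $|r|\le1$. Its proof deduces the equality of two elements of a Lie algebra from that of their exponentials, although one of them need not be small. Over $I_n$, the assertion fails for $g=1/n!$, $g'=e$ and $r=1/2$.

If the functions $\beta_n$ are smooth and their heights decrease fast enough, then $\phi$ is $C^\infty$ and the morphism is still not complete. So smoothness is not equivalent to the other two properties in Theorem~\ref{mt:generic}.
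\end{exmp}

\begin{exmp}
The isometries $z\mapsto z+1$ and $z\mapsto2z$ of the hyperbolic half plane generate a complete Riemannian pseudogroup whose space of orbit closures is a circle. Its elements near the identity are the small translations in $\Z[1/2]$, so it has rational characters. Thus, in Theorem~\ref{mt:equi} and Corollary~\ref{mc:compact}, compact generation cannot be replaced by generation by finitely many global isometries, even if the space of orbit closures is compact.
\end{exmp}

\begin{exmp}
The connection cannot be omitted in Theorem~\ref{mt:affine}-(ii). The pseudogroup of an irrational rotation of the circle is compactly generated, and Arnold's nonsmooth conjugacies give nonsmooth morphisms of such pseudogroups to $C^\infty$ pseudogroups, as observed in \cite[Section~30]{AM}.
\end{exmp}

\section{Open problems}

\begin{prob}
Characterize the complete Riemannian pseudogroups all of whose morphisms, to arbitrary pseudogroups, are complete. Compact generation is sufficient by Theorem~\ref{mt:equi}, and Theorem~\ref{mt:complete}-(i) is necessary.
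\end{prob}

\begin{prob}
Is every morphism between complete Riemannian pseudogroups homotopic to a complete one? The morphism~\eqref{e:basic} is, by contracting $\C$ to the origin.
\end{prob}

\end{document}
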